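\documentclass[aps,onecolumn,amsmath,nofootinbib,secnumarabic]{revtex4}
\usepackage{amssymb,amsfonts}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Fp}{F_{\parallel}}
\newcommand{\Fo}{F_{\perp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the many-body origin of the logarithmic quantum wave equation
with variable coupling, and of its entropy and temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the logarithmic wave equation from the linear Schr\"odinger equation
for $N$ bosons in three dimensions. The nonlinear coupling may have either sign
and may depend on position and time. The bosons interact through the free energy
of the cages formed by their nearest neighbors. For a large class of cage
geometries, we prove that a condensate persists and obeys the logarithmic
equation, with a depleted fraction $O(N^{-1/11})$ at each fixed time. The coupling
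is an explicit linear function of temperature, and the thermal entropy of the
cages converges to the Everett-Hirschman entropy, up to explicit constants. For
these systems, this replaces an earlier statistical argument by a theorem with an
error bound. The model with a repulsive inverse-square coupling and its Gaussian
solution are obtained in a further limit.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the three-dimensional logarithmic Schr\"odinger equation (LogSE),
\begin{equation}\label{e:log}
i\hbar\partial_t\Psi=\Big[-\frac{\hbar^2}{2m}\nabla^2+V_{\rm ext}
-b\ln(a^3|\Psi|^2)\Big]\Psi,\qquad \int|\Psi|^2d^3\vec r=N,
\end{equation}
in which $a$ is a length, and both the potential $V_{\rm ext}$ and the coupling
$b$ are functions of $\vec r$ and $t$. Its nonlinear term is tied to the
Everett-Hirschman (EH) entropy \cite{eh},
\begin{equation}\label{e:eh}
S_\Psi=-\int|\Psi|^2\ln(a^3|\Psi|^2)\,d^3\vec r .
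\end{equation}

For constant $b$, the equation goes back to Refs.~\cite{ros,bbm}, and its
mathematical theory is well developed \cite{ch,cg,car,cho}. Building on
Refs.~\cite{bra,az}, Zloshchastiev \cite{z18} argued that $b$ is a linear function
of temperature and should therefore be allowed to vary. He proposed a coupling
with an inverse-square term and found exact stationary solutions for it. Later
work has treated the forces caused by temperature gradients \cite{z19}, as well as
weak solutions and standing waves of an inhomogeneous LogSE \cite{ard26}. This
leaves three questions about the basis of the model.

First, does Eq.~\eqref{e:log} follow from linear quantum mechanics? In
Refs.~\cite{z18,z19}, $|\Psi|^2$ is identified with a Boltzmann weight, whose
logarithm is then inserted into the wave equation. That argument involves no
$N$-body evolution and gives no estimate of the error.

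Second, what determines $b$ and $a$? The statistical argument leaves the
corresponding scale constants free.

Third, is $S_\Psi$, which is a functional of a pure state, the thermal entropy of
any actual degrees of freedom?

We answer these questions for a class of $N$-body Hamiltonians. The main results
are the bounds \eqref{e:main} and \eqref{e:ent}. To our knowledge, the LogSE has
not previously been derived from many-body dynamics, even for constant $b$.
Section~\ref{s:fnd} reviews related derivations and motivates the Hamiltonians.
Section~\ref{s:mod} states the results, and Sec.~\ref{s:der} proves them.
Section~\ref{s:sol} applies them to the couplings of Ref.~\cite{z18}, and
Sec.~\ref{s:con} discusses their scope.

\section{Foundations}\label{s:fnd}

Rigorous many-body derivations exist for the Hartree equation \cite{ey,pickl}, the
Gross-Pitaevskii equation \cite{esy}, and equations with higher powers
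\cite{xie,tv}. In all of them, forces among a fixed number of particles produce a
polynomial nonlinearity. The work closest to our problem is that of Ben-Porat, Chen
and Yuan \cite{bcy}, on quantum particles coupled to a Boltzmann-distributed
background. Their $N$-body theorem is one-dimensional and sends $\hbar$ to zero.
It yields the classical isothermal Euler equations, at constant temperature and
for as long as the solution is smooth. We keep the wave equation itself.

Our starting point is the cell picture of a liquid \cite{ljd}. Fix an integer
$k\geq1$. Let $y_1,\dots,y_k$ be the vectors from particle $j$ to its $k$ nearest
neighbors, in order of increasing length; ties form a null set and are ignored. We
assign to this particle a \emph{cage volume} $v_j=\Omega(y_1,\dots,y_k)$. Here
$\Omega$ is any Borel function such that, for some $c>0$ and all $s>0$,
\begin{equation}\label{e:cage}
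\Omega(sy)=s^3\Omega(y),\qquad c^{-1}|y_1|^3\leq\Omega(y)\leq c|y_k|^3 .
\end{equation}
One example is the volume of the ball reaching the $k$th neighbor. Another is the
volume of the part of the Voronoi cell within distance $|y_k|/2$ of the particle.

Suppose that each cage holds $\kappa$ fast classical molecules in equilibrium at
the local temperature $T(\vec r_j,t)$, with $k_B=1$. Their partition function is
proportional to $v_j^\kappa$. Up to functions of $T$ alone, their entropy is
$\kappa\ln(v_j/v_0)$ and their free energy is $-\kappa T\ln(v_j/v_0)$, where $v_0$
is a reference volume. We take this free energy as the potential for the slow
particles, and absorb the part depending only on $T$ into $V_{\rm ext}$. We also
allow an optional cohesive energy $\kappa T_0\ln(v_j/v_0)$. This gives the linear
Hamiltonian
\begin{equation}\label{e:H}
H_N=\sum_{j=1}^N\Big[-\frac{\hbar^2}{2m}\nabla_j^2+V_{\rm ext}(\vec r_j,t)
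+b(\vec r_j,t)\ln\frac{v_j}{v_0}\Big],\qquad b=\kappa\,(T_0-T).
\end{equation}
Equation \eqref{e:H} is the definition of our model, and everything below is proved
from it. It contains neither a wavefunction nor a smoothed density. Each particle
interacts with a bounded number of others, and the fluctuations of $\ln v_j$ remain
of order one as $N\to\infty$.

The geometry of the cages will enter through one number. Put
$\sigma(y)=\ln[\Omega(y)/(\frac{4\pi}{3}|y_k|^3)]$. Let $\bar\sigma$ be its mean
when $y_k$ is uniform on the unit sphere and the other vectors are independent
uniform points of the unit ball, ordered by length. This mean is finite by
Eq.~\eqref{e:cage}. With $\psi$ denoting the digamma function, we define
\begin{equation}\label{e:a}
s_\Omega=\psi(k)+\bar\sigma,\qquad a^3=v_0\,e^{1-s_\Omega}.
\end{equation}
For the ball reaching the nearest neighbor, $a^3=e^{1+\gamma_E}v_0$, where
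$\gamma_E$ is Euler's constant.

\section{The model}\label{s:mod}

\subsection{Scaling and main result}

We measure lengths in units of $L=N^{1/3}a$, energies in units of $\hbar^2/(2mL^2)$
and times in units of $2mL^2/\hbar$. The dimensionless $b$ and $V=V_{\rm ext}$ are
held fixed as $N\to\infty$. Thus the density stays of order $a^{-3}$, and the
physical coupling scales as $N^{-2/3}$, as it does for the Gaussian solution of
Ref.~\cite{z18}. The symmetric $N$-body wavefunction $F(x_1,\dots,x_N,t)$ obeys
\begin{equation}\label{e:N}
i\partial_tF=\Big[\sum_j\big(-\nabla_j^2+V(x_j,t)\big)+U\Big]F,\qquad
U=\sum_jb(x_j,t)\lambda_j,\qquad \lambda_j=\ln(Nv_j)+1-s_\Omega .
\end{equation}
Here $\lambda_j$ is $\ln(v_j/v_0)$ written in the new units. For
$\varphi=a^{3/2}\Psi$, Eq.~\eqref{e:log} becomes
\begin{equation}\label{e:1}
i\partial_t\varphi=\big(-\nabla^2+V-b\ln|\varphi|^2\big)\varphi .
\end{equation}
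Both $F$ and $\varphi$ have unit $L^2$ norm, and
$S_\Psi/N=-\int|\varphi|^2\ln|\varphi|^2$.

We write $\av{\cdot}$ for the mean with respect to $|F|^2$. For $u=F$ or $\varphi$
we put $Y[u]=1+\|\nabla_1u\|^2+\|x_1u\|^2$. By a solution we mean a distributional
solution which is continuous in $L^2$ and has $Y$ locally bounded in time. If
$\gamma^{(j)}$ is the $j$-particle density matrix of $F$, with unit trace, then
\begin{equation}
\alpha(t)=1-\av{\varphi(t)|\gamma^{(1)}(t)|\varphi(t)}
\end{equation}
is the fraction of particles outside the state $\varphi(t)$.

\medskip
\noindent\textbf{Main result.} \emph{Let $b$ and $V$ be real $C^1$ functions,
bounded together with their first derivatives in $x$ and $t$, and let
$\beta=\sup|b|>0$. Let $N\geq k+2$ and $Y[F(0)],Y[\varphi(0)]\leq A$. Then
Eqs.~\eqref{e:N} and \eqref{e:1} have unique global solutions, and for all
$t\geq0$}
\begin{equation}\label{e:main}
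\alpha(t)\leq e^{6\beta t}\big[\alpha(0)+CN^{-1/11}\big].
\end{equation}
\emph{If moreover $\alpha(0)\leq N^{-1/10}$, then for $0\leq t\leq\beta^{-1}\ln N$}
\begin{equation}\label{e:ent}
\Big|\frac1N\sum_j\av{\lambda_j}-1-\frac{S_\Psi}{N}\Big|
\leq Ce^{3\beta t}N^{-1/22}.
\end{equation}
\emph{The constant $C$ depends only on $A$, $k$, $\Omega$ and the bounds on $b$ and
$V$.}
\medskip

The product state $F(0)=\varphi(0)^{\otimes N}$ has $\alpha(0)=0$. The function
$\varphi$ may have zeros, so vortices are allowed. The standard inequality
$\operatorname{Tr}\big|\gamma^{(j)}-(|\varphi\rangle\langle\varphi|)^{\otimes j}\big|
\leq2\sqrt{j\alpha}$ extends the convergence to all bounded few-body observables.

\subsection{Existence and a priori bounds}\label{s:ap}

For $\rho=|\varphi|^2$, H\"older's inequality with the weight $1+|x|^2$ gives
$\int\rho^{2/3}\leq CY^{2/3}$, and Sobolev's inequality gives
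$\int\rho^{4/3}\leq CY^{1/2}$. Hence, for every $p>0$,
\begin{equation}\label{e:rl}
\int\rho\,|\ln\rho|^p\leq C_pY[\varphi]^{2/3}.
\end{equation}
For the $N$-body problem put
$\Theta=\sum_{i<j}(|x_i-x_j|^2+|x_i-x_j|^{-2})\geq N$. Equation \eqref{e:cage},
Hardy's inequality and Jensen's inequality give, in turn,
\begin{equation}\label{e:Th}
|\lambda_j|\leq C\ln\Theta,\qquad\av\Theta\leq2N^2Y[F],\qquad
\av{|\lambda_j|}\leq C\ln(NY[F]).
\end{equation}

Now clip $\lambda_j$ and $\ln|\varphi|^2$ to the interval $[-M,M]$. Then
Eq.~\eqref{e:N} has a bounded potential and Eq.~\eqref{e:1} has a globally
Lipschitz nonlinearity. Standard theory \cite{caz} gives global solutions with
conserved norm, the usual energy balance, and
$\frac{d}{dt}\|x_1u\|\leq2\|\nabla_1u\|$. The potential energy per particle and its
explicit time derivative are bounded, uniformly in $M$, by $Cw(Y)$. Here
$w=\ln(NY)$ for $F$ and $w=Y^{2/3}$ for $\varphi$. The supremum $\bar Y$ of $Y$ over
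$[0,t]$ therefore obeys $\bar Y\leq C(1+t)^3w(\bar Y)$, so that
\begin{equation}\label{e:Y}
Y[F(t)]\leq C(1+t)^4\ln N,\qquad Y[\varphi(t)]\leq C(1+t)^9 .
\end{equation}

Clipping changes a number $s$ by at most $s^2/M$. By
Eqs.~\eqref{e:rl}--\eqref{e:Y}, the clipped solutions thus solve the exact
equations up to a source of $L^2$ norm $O(1/M)$, at fixed $N$ and on bounded time
intervals. Two of them, with parameters $M$ and $M'$, satisfy
\[
\frac{d}{dt}\|u-u'\|\leq2\beta\|u-u'\|+O(1/M+1/M').
\]
For $F$ this holds because $U$ is real. For $\varphi$ it follows from the
Cazenave-Haraux inequality \cite{ch},
\begin{equation}\label{e:CH}
\big|\im[(\bar z-\bar z')(z\ln|z|^2-z'\ln|z'|^2)]\big|\leq2|z-z'|^2,
\qquad z,z'\in\mathbb C .
\end{equation}
So the clipped solutions converge in $L^2$. The terms $UF$ and
$\varphi\ln|\varphi|^2$ are bounded in $L^2$ and converge weakly, and the limits
are solutions obeying Eq.~\eqref{e:Y}. The same estimate without a source proves
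uniqueness. For static $b$ and $V$, the energy of $\varphi(t)$ does not exceed its
initial value, because the potential energy converges and the kinetic energy is
lower semicontinuous.

\section{Derivation of the wave equation}\label{s:der}

We estimate $d\alpha/dt$, as in Pickl's counting method \cite{pickl}. There are two
obstacles: the interaction is not of mean-field form, and the nonlinearity is not
Lipschitz. They are dealt with in Secs.~\ref{s:loc} and \ref{s:cmp}, respectively.

Since $\alpha\leq1$, it suffices to consider large $N$ and $t\leq\beta^{-1}\ln N$.
We write $X\lesssim X'$ if $X\leq C(\ln N)^pX'$, with $C$ and $p$ independent of
$N$ and $t$. In particular, $Y[F],Y[\varphi]\lesssim1$. Tile space by cubes $Q$ of
side $\ell$, where
\begin{equation}
\ell=N^{-5/21},\qquad \zeta\equiv N^{-2/21}=(N\ell^3)^{-1/3}=(N\ell^5)^{1/2}.
\end{equation}
Let $n_Q$ be the number of particles in $Q$, and $n'_Q$ the same number without
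particle 1. With $\nu$ the one-particle density of $F$, put
\[
\mu_Q=\int_Q|\varphi|^2,\qquad\nu_Q=\int_Q\nu,\qquad\hat n_Q=1+N\mu_Q .
\]
The symbols $n$, $\mu$, $\hat n$ without a subscript refer to the cube $Q_1$
containing $x_1$. The empirical density there is $\varrho=n/(N\ell^3)$. As
$1\leq n\leq N$, we have $|\ln\varrho|\lesssim1$. We shall use
\begin{equation}\label{e:sum}
\eta\equiv N^{-1/3}\sum_Q\mu_Q^{2/3}\lesssim\zeta,\qquad
N^{-1/3}\sum_Q\nu_Q^{2/3}\lesssim\zeta,\qquad
\sum_Q\mu_Q\nu_Q\leq\ell^3\|\varphi\|_4^2\|\sqrt\nu\|_4^2\lesssim\ell^3 .
\end{equation}
The first two bounds follow from H\"older's inequality, since
$\sum_Q(1+|x_Q|^2)^{-2}\leq C\ell^{-3}$ for the centers $x_Q$. The third uses
Sobolev's inequality and $\|\nabla\sqrt\nu\|\leq\|\nabla_1F\|$ \cite{ho}.

Decompose $F=\Fp+\Fo$, where $\Fp=\varphi(x_1)\chi(x_2,\dots,x_N)$ and
$\chi=\int\bar\varphi(x_1)F\,dx_1$. Then $\|\Fo\|^2=\alpha$ and
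$\|\chi\|^2=1-\alpha$. The Cauchy-Schwarz inequality and permutation symmetry give,
for any function $G\geq0$,
\begin{equation}\label{e:rule}
|\chi|^2\leq\int|F|^2dx_1,\qquad
\av{G(Q_1,n)}=\frac1N\Big\langle\sum_{Q:\,n_Q\geq1}n_Q\,G(Q,n_Q)\Big\rangle .
\end{equation}

\subsection{Insertion energy}

Write $U=U'+W$. Here $U'$ is the interaction of the configuration $x_2,\dots,x_N$
alone, with the same factor $N$ in each $\lambda_j$. Thus $W$ is the energy needed
to insert particle 1. Let $H'$ be the Hamiltonian of the other particles, with
interaction $U'$. Equations \eqref{e:N} and \eqref{e:1} give
\[
i\partial_t\chi=H'\chi+\int\bar\varphi\,(W+b\ln|\varphi|^2)F\,dx_1 ,
\]
where $b$ and $\varphi$ are taken at $x_1$ from now on. By Sec.~\ref{s:ap}, $\chi$
and $\partial_t\chi$ are locally bounded in time in $H^1$ and $H^{-1}$,
respectively. We may therefore differentiate $\|\chi\|^2$, and obtain
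\begin{equation}\label{e:dot}
\frac{d\alpha}{dt}=-2\im\av{\Fp|(W+b\ln|\varphi|^2)F}.
\end{equation}

Only boundedly many cages change upon insertion, by Stone's cone argument
\cite{stone}. Cover space by finitely many cones of half-angle $\pi/7$ with apex
$x_1$. If $x_i$ and $x_j$ lie in one cone and $0<|x_i-x_1|\leq|x_j-x_1|$, then
$|x_i-x_j|<|x_1-x_j|$. So, in each cone, only the $k$ particles closest to $x_1$
can have particle 1 among their $k$ nearest neighbors. Consequently
$|W|\leq C\ln\Theta$.

Let $W_*$ and $\lambda_*$ denote $W$ and $\lambda_1$ clipped at $\pm C_1\ln N$. If
$C_1$ is large, clipping acts only where $\Theta>N^6$, and there
$\ln^2\Theta\leq CN^{-3}\Theta$. Equation \eqref{e:Th} yields
\begin{equation}\label{e:clip}
\|(W-W_*)F\|+\|(\lambda_1-\lambda_*)F\|\lesssim N^{-1/2}.
\end{equation}

\subsection{Local averaging}\label{s:loc}

We now show that $W$ can be replaced by $-b\ln\varrho$, and $\lambda_1$ by
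$1-\ln\varrho$. This step is a quantum counterpart of the one-block estimate for
hydrodynamic limits \cite{gpv}. Let $D$ be either of the real functions
\begin{equation}
D_W=W_*+b\ln\varrho,\qquad D_\lambda=\lambda_*-1+\ln\varrho ;
\end{equation}
both satisfy $|D|\lesssim1$. Let $\Pi$ be the orthogonal projection which averages
over the positions in $Q_1$ of all $n$ particles lying in $Q_1$, the other
particles being fixed. We claim that $\bar D=\Pi D$ obeys, for any positions of the
other particles,
\begin{equation}\label{e:Dbar}
|\bar D|\lesssim n^{-1/3}+\ell .
\end{equation}

Set $R=\ell\,(C_2\ln N/n)^{1/3}$ with a large constant $C_2$. If $R\geq\ell/10$,
then $n\lesssim1$ and the claim is trivial. Assume $R<\ell/10$, which implies
$n\geq k+2$.

The average can be computed exactly if opposite faces of $Q_1$ are identified. On
this torus, let $d_j$ be the distance from $x_j$ to its $k$th neighbor among the $n$
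particles, and let $B_j$ be the volume of the ball of radius $d_j$. Define
\[
\tilde\lambda_j=\ln(NB_j)+1-\psi(k)+(\sigma-\bar\sigma)\,\mathbf 1_{d_j<\ell/2},
\]
with $\sigma$ evaluated on the shortest vectors to the $k$ neighbors. For
$d_j<\ell/2$ this is the same expression as $\lambda_j$. For independent uniform
points, the last term has zero mean at each value of $d_j$. The ratio $B_j/\ell^3$
is the $k$th smallest of $n-1$ independent uniform numbers in $[0,1]$. Its mean
logarithm is $\psi(k)-\psi(n)$, a fact familiar from nearest-neighbor entropy
estimation \cite{kl}. Let $\tilde W$ be the change of $\sum_j\tilde\lambda_j$ when
particle 1 is inserted. Since $n\psi(n)-(n-1)\psi(n-1)=\psi(n)+1$, we find
\begin{equation}\label{e:tor}
\Pi\tilde W=\Pi\tilde\lambda_1-1=\ln(N\ell^3)-\psi(n)=-\ln\varrho+O(1/n).
\end{equation}

To return to the cube, let $\delta$ be the least distance between the $n$ points on
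the torus. The cone argument applies there too, using the periodic images closest
to $x_1$. Together with a union bound over pairs, it gives
\begin{equation}\label{e:del}
|\tilde W|+|\tilde\lambda_1|\leq C\ln(N\ell/\delta),\qquad
\operatorname{Prob}(\delta<\ell e^{-s}/N)\leq Ce^{-3s}/N\quad(s\geq0).
\end{equation}
Call a configuration regular if (i) the ball of radius $3R$ about $x_1$ lies in
$Q_1$, (ii) each cone contains at least $k+1$ other particles within distance $R$
of $x_1$, and (iii) $\delta\geq\ell/N$. Given any $x_1$ satisfying (i), each count
in (ii) is binomial, with mean at least a fixed multiple of $C_2\ln N$. By
Chernoff's bound and Eq.~\eqref{e:del}, irregular configurations have probability at
most $C(R/\ell+1/N)\lesssim n^{-1/3}$. By clipping and Eq.~\eqref{e:del}, their
contribution to the averages of $|W_*|$, $|\lambda_*|$, $|\tilde W|$ and
$|\tilde\lambda_1|$ is also $\lesssim n^{-1/3}$.

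In a regular configuration, insertion affects only particles within $R$ of $x_1$,
in either geometry. Before and after insertion, these particles have their $k$
neighbors within $2R$, and hence inside $Q_1$. Their cages are therefore the same
in both geometries. All distances involved lie in $[\ell/N,\ell]$, so there is no
clipping if $C_1$ is large. Thus $\lambda_*=\tilde\lambda_1$ and
$W_*=b(x_{Q_1},t)\tilde W+O(\ell\ln N)$. With Eq.~\eqref{e:tor}, this proves
Eq.~\eqref{e:Dbar}.

By Eqs.~\eqref{e:rule} and \eqref{e:sum} and Jensen's inequality,
$\av{n^{-1/3}}=N^{-1}\sum_Q\av{n_Q^{2/3}}\lesssim\zeta$. As $n\geq1$, it follows
that
\begin{equation}\label{e:DF}
\|\bar DF\|^2\lesssim\av{n^{-2/3}}+\ell^2\lesssim\zeta .
\end{equation}

It remains to show that the kinetic energy enforces this averaging. On each product
of $N$ cubes, Poincar\'e's inequality reads
$\int|(1-\Pi)u|^2\leq\ell^2\sum_{j:\,x_j\in Q_1}\int|\nabla_ju|^2$, with a constant
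independent of $n$. It implies
\begin{equation}\label{e:poi}
\|n^{-1/2}(1-\Pi)F\|^2\leq\ell^2\|\nabla_1F\|^2,\qquad
\|\hat n^{-1/2}(1-\Pi)\Fp\|^2\leq\ell^2\big(\|\nabla\varphi\|^2+\|\nabla_1F\|^2\big).
\end{equation}
For the first bound, exchange $j$ and $1$ in each term, so that the sum over $j$
cancels the weight $1/n$. For the second, integrate each term with $j\geq2$ over
$x_1$, and use $\mu_Q/\hat n_Q\leq1/N$ and $\|\nabla_j\chi\|\leq\|\nabla_1F\|$. The
opposite weights are controlled by Eqs.~\eqref{e:sum} and \eqref{e:rule}:
\begin{equation}\label{e:wt}
\|\hat n^{1/2}F\|^2,\ \|n^{1/2}\Fp\|^2\ \leq\ 1+N\sum_Q\mu_Q\nu_Q\lesssim N\ell^3 .
\end{equation}
Now write
\[
\av{\Fp|DF}=\av{\Pi\Fp|\bar D\,\Pi F}+\av{(1-\Pi)\Fp|DF}+\av{\Pi\Fp|D(1-\Pi)F}.
\]
The projection $\Pi$ commutes with $n$, $\hat n$ and $\bar D$. By
Eqs.~\eqref{e:poi} and \eqref{e:wt}, the last two terms are
$\lesssim(N\ell^5)^{1/2}=\zeta$ in modulus. Because $\bar D$ is real, the imaginary
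part of the first term equals $-\im\av{\Pi\Fo|\bar D\,\Pi F}$. Using
Eq.~\eqref{e:DF}, we arrive at
\begin{equation}\label{e:one}
|\av{\Fp|DF}|\lesssim\sqrt\zeta,\qquad
|\im\av{\Fp|DF}|\lesssim\sqrt{\alpha\zeta}+\zeta .
\end{equation}

\subsection{Comparison of densities}\label{s:cmp}

The next inequality is the many-body substitute for Eq.~\eqref{e:CH}. With
$f=\min(|F|,|\Fp|)$, we claim that
\begin{equation}\label{e:key}
\Big\|f\ln\frac{\varrho}{|\varphi|^2}\Big\|
\leq2\sqrt{2\alpha}+C\big(\sqrt\eta+\ell\|\nabla\varphi\|\big).
\end{equation}
It is essential that no power of $\ln N$ multiplies $\sqrt\alpha$.

We begin with the mean squared Hellinger distance between the two densities,
\[
h^2=\frac1N\Big\langle\sum_Q\big(\sqrt{n_Q}-\sqrt{N\mu_Q}\big)^2\Big\rangle
=2-2\av\theta,\qquad\theta=\sqrt{N\mu/n},
\]
where the second equality follows from Eq.~\eqref{e:rule}. Let $I$ be the set of
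configurations with $N\mu\geq1$. On its complement, $\int_{I^c}|\Fp|^2\leq\eta$, and
hence $\int_{I^c}|F||\Fp|\leq\eta+\sqrt{\alpha\eta}$. On $I$ we use
$2|F||\Fp|\leq\theta|F|^2+|\Fp|^2/\theta$, together with
\[
\int_I\frac{|\Fp|^2}{\theta}
=\int|\chi|^2\sum_{Q:\,N\mu_Q\geq1}\sqrt{\frac{\mu_Q(n'_Q+1)}{N}}
\leq(1-\alpha)(1+\eta).
\]
Here we used $\sum_Q\sqrt{\mu_Qn'_Q/N}\leq1$, and
$\sqrt{\mu_Q/N}\leq N^{-1/3}\mu_Q^{2/3}$ for $N\mu_Q\geq1$. Since
$1-\alpha=\av{\Fp|F}$, these bounds give
$2(1-\alpha)\leq\av\theta+1-\alpha+3\eta+2\sqrt{\alpha\eta}$. Therefore
\begin{equation}\label{e:hel}
h\leq\sqrt2\,(\sqrt\alpha+2\sqrt\eta).
\end{equation}

Next we split the logarithm in Eq.~\eqref{e:key} into three terms,
\[
\ln\frac{\varrho}{|\varphi|^2}=\ln\frac{n}{\hat n}
+\ln\Big(1+\frac1{N\mu}\Big)+\ln\frac{\mu}{\ell^3|\varphi|^2}.
\]
In the first term, use $f\leq|\Fp|$ where $n\geq\hat n$, and $f\leq|F|$ elsewhere.
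Since $\ln s\leq2(\sqrt s-1)$, we get $\|f\ln(n/\hat n)\|^2\leq4(A_++A_-)$, where by
Eq.~\eqref{e:rule}
\begin{align*}
A_+&=\int|\chi|^2\sum_Q\frac{\mu_Q}{\hat n_Q}
\Big(\sqrt{n'_Q+1}-\sqrt{\hat n_Q}\Big)_+^2
\leq\frac1N\Big\langle\sum_Q\big(\sqrt{n_Q}-\sqrt{N\mu_Q}\big)_+^2\Big\rangle,\\
A_-&=\frac1N\Big\langle\sum_{Q:\,n_Q\geq1}
\big(\sqrt{\hat n_Q}-\sqrt{n_Q}\big)_+^2\Big\rangle
\leq\frac1N\Big\langle\sum_Q\Big[\big(\sqrt{N\mu_Q}-\sqrt{n_Q}\big)_+
+\min\big(1,\sqrt{N\mu_Q}\big)\Big]^2\Big\rangle .
\end{align*}
The first bound uses $n'_Q\leq n_Q$ and concavity of the square root. The second
uses $\sqrt{\hat n_Q}\leq1+\sqrt{N\mu_Q}$ and $n_Q\geq1$. As
$\min(1,s)\leq s^{2/3}$, Minkowski's inequality gives
$\|f\ln(n/\hat n)\|\leq2(h+\sqrt\eta)$.

In the second term, use $f\leq|\Fp|$ and $\ln(1+s)\leq6s^{1/6}$. Its contribution
to the norm is at most $6\sqrt\eta$.

In the third term, again use $f\leq|\Fp|$. On a cube with $\mu_Q>0$ put
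$u=|\varphi|(\ell^3/\mu_Q)^{1/2}$, and take norms with respect to the normalized
volume of $Q$. Then $\|u\|_2=1$, so the mean $\bar u$ satisfies
$|1-\bar u|\leq\|u-\bar u\|_2$. The bound $|\ln u|\leq|u-1|/\sqrt u$ and the
Sobolev-Poincar\'e inequality give
\[
\|u\ln u\|_2^2\leq\|u\|_2\|u-1\|_4^2\leq C\ell^2\|\nabla u\|_2^2 .
\]
Multiplying by $\mu_Q$ and summing, we see that the third term contributes at most
$C\ell\|\nabla\varphi\|$. Together with Eq.~\eqref{e:hel}, the three bounds prove
Eq.~\eqref{e:key}.

\subsection{Depletion and entropy}

In Eq.~\eqref{e:dot} we substitute
$W+b\ln|\varphi|^2=(W-W_*)+D_W-b\ln(\varrho/|\varphi|^2)$. Pointwise,
$\im(\overline{\Fp}F)=\im(\overline{\Fp}\Fo)=-\im(\overline{\Fo}F)$, and so
$|\im(\overline{\Fp}F)|\leq f|\Fo|$. Equations \eqref{e:clip}, \eqref{e:one} and
\eqref{e:key} now give, for some fixed $p$,
\begin{equation}\label{e:gr}
\frac{d\alpha}{dt}\leq4\sqrt2\,\beta\alpha+C(\ln N)^p\big(\sqrt{\alpha\zeta}+\zeta\big)
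\leq6\beta\alpha+C(\ln N)^{2p}\zeta .
\end{equation}
Since $2/21>1/11$, Gr\"onwall's lemma proves Eq.~\eqref{e:main}.

For the entropy, let $\approx$ denote equality up to an error
$\lesssim\sqrt\alpha+\sqrt\zeta$. Equations \eqref{e:clip} and \eqref{e:one}, with
$D=D_\lambda$, give $\av{\lambda_1}-1\approx-\av{\ln\varrho}$. The functions $|F|$,
$|\Fp|$ and $f$ differ from each other by at most $\sqrt\alpha$ in norm. Using
successively $|\ln\varrho|\lesssim1$, Eq.~\eqref{e:key} and Eq.~\eqref{e:rl}, we
obtain
\[
\av{\ln\varrho}\approx\int f|\Fp|\ln\varrho\approx\int f|\Fp|\ln|\varphi|^2
\approx\int|\Fp|^2\ln|\varphi|^2\approx-S_\Psi/N .
\]
If $\alpha(0)\leq N^{-1/10}$, then Eq.~\eqref{e:gr} gives
$\alpha\lesssim e^{6\beta t}\zeta$. The error is then
$\lesssim e^{3\beta t}N^{-1/21}$, which proves Eq.~\eqref{e:ent}.

\section{Properties and solutions}\label{s:sol}

We now set $V=0$ and consider the couplings $b=b_0-q/r^2$ of Ref.~\cite{z18}, where
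$r=|x|$. The one-body arguments in this section follow the usual variational
approach to stability \cite{caz83,ard16}, and Ref.~\cite{ard26} treats related
questions for an inhomogeneous coupling. Their role here is to identify the limit
of the many-body evolution.

\subsection{Case $q=0$}

Here the main result applies directly. Every normalized solution of the
constant-coupling LogSE with finite $Y$ is a limit of linear many-body evolutions.
For product data, the error tends to zero uniformly for $|b_0|t\leq(\ln N)/67$.

By Eq.~\eqref{e:ent}, at each fixed time the configurational entropy of the cages
and the interaction energy are
\begin{equation}\label{e:th}
S_{\rm th}\equiv\kappa\sum_j\av{\lambda_j}=\kappa(S_\Psi+N)+O(N^{21/22}),\qquad
\av U=b_0(S_\Psi+N)+O(N^{21/22}).
\end{equation}
In Ref.~\cite{z18}, a term $\Delta T_\Psi S_\Psi$ was added to the energy to define
the EH temperature $\Delta T_\Psi$. In our model this term is the interaction
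energy, up to a constant. In physical units, $\Delta T_\Psi=b=\kappa(T_0-T)$.

\subsection{Case $q>0$}

Since the coupling is unbounded, we regularize it as $b_\eps=b_0-qw_\eps$, where
$w_\eps=(r^2+\eps^2)^{-1}$ and $0<\eps\leq1$. Take $F(0)=\varphi_0^{\otimes N}$,
with $Y[\varphi_0]$ and $\int r^{-2}|\varphi_0|^2\ln_+|\varphi_0|^2$ finite. As
$N\to\infty$, $\gamma^{(1)}$ tends to the projection onto the solution
$\varphi_\eps$ of Eq.~\eqref{e:1}. With $\rho=|\varphi|^2$, the energy is
\begin{equation}
E_\eps[\varphi]=\int\big[|\nabla\varphi|^2-b_\eps\,\rho(\ln\rho-1)\big],
\end{equation}
and $E_\eps[\varphi_\eps(t)]\leq E_\eps[\varphi_0]\leq C$ uniformly in $\eps$.

Using $\rho(\ln\rho-1)\geq-1$ in the singular term for $r<1$, and Eq.~\eqref{e:rl}
for the rest, we get $E_\eps\geq\|\nabla\varphi\|^2-CY^{2/3}$. As in
Sec.~\ref{s:ap}, this bounds $Y[\varphi_\eps(t)]$ uniformly in $\eps$ on finite
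time intervals. By the H\"older and Sobolev inequalities, the nonlinear term is then
bounded in $L^p_{\rm loc}$ for $p<6/5$. This gives equicontinuity in time, in the
sense of distributions. Sets of bounded $Y$ are relatively compact in $L^s$ for
$2\leq s<6$. By the Arzel\`a-Ascoli theorem, every sequence $\eps\to0$ has a
subsequence along which $\varphi_\eps$ converges in these spaces, locally uniformly
in time. The nonlinear term then converges in $L^1_{\rm loc}$. So the limit is a
global distributional solution of the equation proposed in Ref.~\cite{z18},
\begin{equation}\label{e:sing}
i\partial_t\varphi+\nabla^2\varphi+\Big(b_0-\frac q{r^2}\Big)
\ln(|\varphi|^2)\,\varphi=0 .
\end{equation}

In our units, the Gaussian solution of Ref.~\cite{z18} is $g=e^{-\pi r^2/2}$, with
$b_0=\pi$ and frequency $\pi(3-q)$. For this solution no subsequence is needed. We
use the logarithmic Sobolev inequality \cite{ll}: for $\|\varphi\|=1$ and $s>0$,
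\begin{equation}\label{e:lsi}
\frac{s^2}{\pi}\|\nabla\varphi\|^2\geq\int\rho\ln\rho+3(1+\ln s).
\end{equation}
Its deficit at $s=1$, namely
$\mathcal D[\varphi]=\|\nabla\varphi\|^2-\pi\int\rho\ln\rho-3\pi\geq0$, vanishes at
$g$. Since $w_\eps\ln g^2=-\pi+\pi\eps^2w_\eps$, we have the identity
\[
E_\eps[\varphi]-E_\eps[g]=\mathcal D[\varphi]
+q\int w_\eps\Big[\rho\ln\frac{\rho}{g^2}-\rho+g^2\Big]
+\pi q\eps^2\int w_\eps(\rho-g^2).
\]
The square bracket is at least $(|\varphi|-g)^2$, and $\int g^2/r^2=2\pi$. Hence,
for $0\leq\eps\leq1$,
\begin{equation}\label{e:stab}
E_\eps[\varphi]-E_\eps[g]+2\pi^2q\eps^2\geq
\mathcal D[\varphi]+q\int\frac{(|\varphi|-g)^2}{1+r^2}.
\end{equation}

Suppose that the right-hand side tends to zero along a normalized sequence
$\varphi_i$. Equation \eqref{e:lsi} with $s^2=1/2$ bounds the sequence in $H^1$.
Any weak limit point has modulus $g$, hence unit norm, so it is a strong limit in
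$L^2$. Moreover,
\[
\|\im(\bar\varphi_i\nabla\varphi_i)\|_1^2
\leq\|\nabla\varphi_i\|^2-\|\nabla|\varphi_i|\|^2\leq\mathcal D[\varphi_i]\to0 .
\]
The limit therefore carries no current, and equals $g$ up to a constant phase.

At $\eps=0$, this shows that $g$ is the unique energy minimizer among normalized
states of finite $Y$, up to a phase. Applied to $\varphi_\eps(t)$, it shows that
for $F(0)=g^{\otimes N}$
\begin{equation}
\lim_{\eps\to0}\ \sup_{t\geq0}\ \lim_{N\to\infty}
\big[1-\av{g|\gamma^{(1)}(t)|g}\big]=0 .
\end{equation}
The same holds for any family of product data whose excess energy
$E_\eps[\varphi_0]-E_\eps[g]$ tends to zero with $\eps$.

\subsection{Case $q<0$}

The main result still holds for each $\eps>0$, but the energy bound used above is
lost. For the normalized states $g_s(x)=s^{3/2}g(sx)$, direct integration gives
\begin{equation}
E_0[g_s]=6\pi q\,s^2\ln s+O(s^2)\to-\infty\qquad(s\to\infty).
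\end{equation}
Thus Eq.~\eqref{e:sing} has no energy minimizer at fixed norm. The Gaussian remains
a stationary solution for $b_0=\pi$, but its description as a ground state in
Ref.~\cite{z18} requires $q\geq0$.

\section{Discussion}\label{s:con}

We have proved that the linear Hamiltonians \eqref{e:H} generate the LogSE with a
variable coupling. This gives the following answers to the questions of the
Introduction.

First, no modification of quantum mechanics is needed, and neither is a Boltzmann
ansatz for $|\Psi|^2$. The kinetic energy, which is neglected in the statistical
argument of Ref.~\cite{z18}, plays an essential role here. It makes the particles
nearly independent and uniform within small cubes, and the mean insertion energy
for such particles is $-b\ln(a^3|\Psi|^2)$.

Second, the coupling equals $\kappa(T_0-T)$ for every cage rule obeying
Eq.~\eqref{e:cage}. This has the form and sign assumed in Ref.~\cite{z19}. The
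microscopic geometry affects only the length $a$, through Eq.~\eqref{e:a}.

Third, by Eq.~\eqref{e:th}, changes of $\kappa S_\Psi$ are changes of a thermal
entropy. Lowering $S_\Psi$ by $\Delta S$ at uniform temperature thus transfers the
heat $\kappa T\Delta S$ from the cages to the reservoir, to leading order in $N$.
This is the relation of Landauer type anticipated in Ref.~\cite{z18}.

Finally, we state the limits of the result. The use of a free energy as a potential
is part of the definition of the model, which leaves out noise and friction from
the reservoir. We do not claim that a particular liquid has the Hamiltonian
\eqref{e:H}. Condensation is assumed at the initial time. The temperature is
prescribed, so the auxiliary field equation of Ref.~\cite{z18} is not derived. For
the singular coupling, the limits $N\to\infty$ and $\eps\to0$ are taken in
succession, and we have not proved uniqueness for Eq.~\eqref{e:sing} with general
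data. We do not expect the exponents in Eqs.~\eqref{e:main} and \eqref{e:ent} to be
optimal.

\end{document}
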